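\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm,top=23mm,bottom=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheoremstyle{result}{8pt}{4pt}{\normalfont}{}{\bfseries}{.}{.55em}{}
\theoremstyle{result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\numberwithin{equation}{section}
\begin{document}

\title{Piecewise-polynomial mutation invariants of \(4\times4\) skew-symmetric matrices: a proof by comparing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chelnokov's theorem that the branches of a piecewise-polynomial mutation invariant of real 4-quivers are polynomials in the Pfaffian and the determinant of the symmetric companion. The proof rests on one inequality between degrees.
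\end{abstract}

\section{Statement of the result}\label{sec:main}
Matrix mutation goes back to the first paper of Fomin and Zelevinsky on cluster algebras \cite{FZ}. This note concerns its action on the space \(\R^6\) of real skew-symmetric \(4\times4\) matrices \(X=(x_{ij})\). We denote the ring of polynomials on this space and the Pfaffian by
\[
 \A=\R[x_{ij}:i<j],\qquad \pi=x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}.
\]
Chelnokov showed that a mutation invariant which is polynomial on every orthant lies in \(\R[\pi^2]\) \cite[Theorem~1]{Ch1}. He later described the invariants that are given by a polynomial \(P_S\) on each piece \(S\) of a general finite partition \cite[Theorem~1.1]{Ch2}. We give a new proof of the second theorem.

If the off-diagonal entries of \(X\) are nonzero, draw an arrow \(i\to j\) whenever \(x_{ij}>0\). This orientation is a \emph{vortex} if one vertex is a source or a sink and the other three form a directed triangle. Otherwise it is \emph{admissible}. The orientation \(\Gamma(S)\) of a piece and the transition graph are defined in Section~\ref{sec:graph}, and the companion \(C_\Gamma\) of an admissible orientation in Section~\ref{sec:comp}. Put
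\[
 K_\Gamma=(\pi^2+16-\det C_\Gamma)/4 .
\]

\begin{thm}[Chelnokov's classification]\label{th:main}
Consider a finite-piece polynomial invariant and a connected component \(\mathcal C\) of its transition graph.
\begin{enumerate}
\item If some orientation in \(\mathcal C\) is a vortex, then for each \(S\in\mathcal C\) there is a unique real polynomial \(\Phi_S\) with \(P_S=\Phi_S(\pi)\).
\item Otherwise, for each \(S\in\mathcal C\) there is a unique real polynomial \(\Phi_S\) with \(P_S=\Phi_S(\pi,K_{\Gamma(S)})\).
\end{enumerate}
If \(S\) and \(S'\) are adjacent, then \(\Phi_{S'}\) is obtained from \(\Phi_S\) by negating the first argument. Hence any one \(\Phi_S\) determines every branch on \(\mathcal C\), and it is even in the first argument whenever \(\mathcal C\) contains a closed walk of odd length.
\end{thm}

The proof in \cite{Ch2} follows generic orbits of alternating mutations, synchronizes two planar trajectories, derives six differential equations, and solves them by means of ranks, transcendence degree and polynomial sections. We use none of these steps. On the hypersurface \(\pi=0\) a branch becomes a polynomial in four plane vectors. Its degree in the \(k\)th vector cannot be small both before and after the mutation at \(k\) (Lemma~\ref{le:deg}). Applied to terms of the largest degree, this inequality determines the leading form of the branch (Lemma~\ref{le:lead}). We subtract powers of \(K_\Gamma\), divide by \(\pi\), and repeat. Sections~\ref{sec:graph} and~\ref{sec:comp} reprove the preliminary facts shared with \cite{Ch2}, and the new argument begins in Section~\ref{sec:deg}.

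\section{Transport in the transition graph}\label{sec:graph}
\begin{defn}[Mutation, pieces and branches]\label{def:mut}
The mutation \(\mu_k\) changes the sign of row \(k\) and of column \(k\). Also, for each pair with \(x_{ik}>0\) and \(x_{kj}>0\), it adds \(x_{ik}x_{kj}\) to \(x_{ij}\) and subtracts it from \(x_{ji}\). Take a finite partition of \(\R^6\) into nonempty \emph{pieces} \(S\), each contained in the closure of its interior, and a \emph{branch} \(P_S\in\A\) for each piece. These data form a \emph{finite-piece polynomial invariant} if the function equal to \(P_S\) on each \(S\) is unchanged by \(\mu_1,\dots,\mu_4\).
\end{defn}
As in \cite{Ch2}, we refine the partition by orthants. Cut \(\Int S\) into its nonempty intersections with the open orthants, and attach every other point of \(S\) to an intersection whose closure contains it. From now on the pieces are the refined ones. Each \(\Int S\) then has a single orientation \(\Gamma(S)\), and the union of the interiors is dense.

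\begin{defn}[Transition graph]\label{def:graph}
The \emph{transition graph} has one node for each piece. It has an edge labelled \(k\) between \(S\) and \(S'\), possibly a loop, if \(\mu_k(\Int S)\) meets \(\Int S'\).
\end{defn}
Since \(\mu_k\) is a continuous involution, this relation is symmetric and \(\mu_k(\Int S)\) is open. By density, every piece has at least one edge with each label.

The two \emph{sides} of a vertex \(k\) in \(\Gamma(S)\) are the sets \(\{i:i\to k\}\) and \(\{j:k\to j\}\). On \(\Int S\) the mutation \(\mu_k\) agrees with the polynomial map \(m\) given by
\begin{equation}\label{eq:m}
 x_{ik}\mapsto-x_{ik},\qquad
 x_{ij}\mapsto
 \begin{cases}
 x_{ij}+x_{ik}x_{kj}&\text{if }i\to k\to j\text{ in }\Gamma(S),\\
 x_{ij}&\text{if \(i,j\) are on the same side of \(k\).}
 \end{cases}
\end{equation}
An edge \(S\to S'\) labelled \(k\) exchanges the sides of \(k\), so the map of the reverse edge is \(m^{-1}\).

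\begin{defn}[Transport and bounded polynomials]\label{def:bounded}
The \emph{transport} of \(Q\in\A\) along this edge is \(Q\circ m^{-1}\). Transport along a walk is performed edge by edge, and is an automorphism of \(\A\). We call \(Q\) \emph{bounded at \(S\)} if the degrees of its transports along all walks starting at \(S\) have a common upper bound.
\end{defn}

\begin{lem}[Branches and the Pfaffian]\label{le:transport}
Transport along an edge \(S\to S'\) takes \(P_S\) to \(P_{S'}\) and \(\pi\) to \(-\pi\).
\end{lem}
\begin{proof}
The polynomials \(P_S\) and \(P_{S'}\circ m\) agree on the nonempty open set \(\Int S\cap\mu_k(\Int S')\), so they are equal. Next, view \(X\) as a skew form in a basis \(e_1,\dots,e_4\). Replace \(e_k\) by \(-e_k\), and \(e_i\) by \(e_i+x_{ik}e_k\) for each \(i\to k\). The new matrix of the form is \(m(X)\). The change of basis has determinant \(-1\), so \(\pi\circ m=-\pi\).
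\end{proof}

\section{The companion and its determinant}\label{sec:comp}
\begin{lem}[Standard numbering]\label{le:number}
The vertices of an admissible orientation can be numbered so that \(i\to j\) for all \(i<j\), except that the arrow between 1 and 4 may point either way.
\end{lem}
\begin{proof}
If there is a source or a sink, the remaining triangle is transitive and the orientation is a linear order. Otherwise the outdegrees are \(2,2,1,1\). Name the vertices of outdegree two \(1\to2\) and the other two \(3\to4\). The outdegree of vertex 2 forces \(2\to3\) and \(2\to4\). That of vertex 3 forces \(1\to3\), and that of vertex 1 then forces \(4\to1\).
\end{proof}
We call such a numbering \emph{standard}. In a standard numbering every directed triangle contains both 1 and 4. Renumbering changes \(\pi\) at most by a sign, so we may do it freely.

\begin{defn}[Symmetric companion]\label{def:comp}
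Let \(X\) have an admissible orientation \(\Gamma\). A \emph{companion} \(C_\Gamma=(c_{ij})\) of \(X\) is a symmetric matrix with diagonal entries 2 and other entries \(c_{ij}=\pm x_{ij}\), whose product around a triangle is positive if the triangle is directed and negative otherwise.
\end{defn}

\begin{lem}[Properties of \(K_\Gamma\)]\label{le:K}
Let \(\Gamma\) be admissible.
\begin{enumerate}
\item \(K_\Gamma\) is a well-defined polynomial, algebraically independent of \(\pi\). In a standard numbering its homogeneous part of highest degree is \(x_{12}x_{23}x_{34}x_{14}\).
\item Transport along an edge from \(\Gamma\) to an admissible orientation \(\Gamma'\) takes \(K_\Gamma\) to \(K_{\Gamma'}\).
\end{enumerate}
\end{lem}
\begin{proof}
Fix \(k\). Negating a row together with the corresponding column preserves both the companion property and the determinant. So we can normalize any companion to have \(c_{ik}=-|x_{ik}|\) for all \(i\ne k\). The triangles through \(k\) then dictate the remaining entries:
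\begin{equation}\label{eq:normal}
 c_{ij}=-x_{ij}\ \text{ if }i\to k\to j,\qquad
 c_{ij}=-|x_{ij}|\ \text{ if \(i,j\) are on the same side of \(k\).}
\end{equation}
Thus all companions of \(X\) have the same determinant.

In a standard numbering, \(c_{ij}=-x_{ij}\) for \(i<j\) defines a companion: the product around a triangle \(i<j<\ell\) has the sign of \(-x_{i\ell}\). Hence \(K_\Gamma\in\A\). The quartic part of \(\det C_\Gamma\) is the determinant with the diagonal replaced by zeros, which equals \(\pi^2-4x_{12}x_{23}x_{34}x_{14}\). This gives the highest part of \(K_\Gamma\). If all variables except \(x_{12},x_{34}\) are set to zero, \(\pi\) and \(K_\Gamma\) become \(x_{12}x_{34}\) and \(x_{12}^2+x_{34}^2\), and these are algebraically independent.

For the second assertion let \(X\) and \(\mu_kX\) have orientations \(\Gamma\) and \(\Gamma'\), and normalize their companions \(C,C'\) at \(k\). By \eqref{eq:normal} they differ only at the pairs with \(i\to k\to j\) in \(\Gamma\), where \(c'_{ij}=x_{ij}+x_{ik}x_{kj}\). View \(C\) as a symmetric form in a basis \(e_1,\dots,e_4\). The map \(w\mapsto C(w,e_k)e_k-w\) is an isometry fixing \(e_k\). For each \(i\to k\) replace \(e_i\) by its image \(-e_i-x_{ik}e_k\). Only the products of these vectors with the \(e_j\) for \(k\to j\) change, and they become \(x_{ij}+x_{ik}x_{kj}\). So a change of basis with determinant \(\pm1\) turns \(C\) into \(C'\). Therefore \(K_\Gamma=K_{\Gamma'}\circ m\) on a nonempty open set, and hence identically.
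\end{proof}
The sign rule in Definition~\ref{def:comp} is due to Seven \cite{Seven}. The change of basis is, up to signs, that of Barot, Geiss and Zelevinsky \cite[Proposition~3.2]{BGZ}, and it serves the same purpose in \cite{Ch2}. A standard numbering gives a proper cyclic ordering in the sense of Fomin and Neville, and \(K_\Gamma\) is their Markov invariant \cite[(9.6)]{FN}.

\section{Plane vectors and the degree inequality}\label{sec:deg}
Write \([u,v]=\det(u,v)\) for \(u,v\in\CC^2\). Take four variable vectors \(v_1,\dots,v_4\in\CC^2\), and abbreviate \([v_i,v_j]\) to \([ij]\). For \(Q\in\A\) let \(\ov Q\) be the result of substituting \(x_{ij}=[ij]\). It is an \(SL_2\)-invariant polynomial with real coefficients in the eight coordinates of the vectors, and \(\deg\ov Q\le2\deg Q\). We write \(\deg_k\) for the degree in the two coordinates of \(v_k\).

The polynomials \(\pi\) and \([ij]\) are quadratic forms of ranks six and four, so they are irreducible over \(\CC\). By the Nullstellensatz, each of them divides every polynomial that vanishes on its complex zeros. The zeros of \(\pi\) are the skew-symmetric matrices of rank at most two, which are exactly the matrices \(([ij])\). Hence
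\begin{equation}\label{eq:kernel}
 \ov Q=0\quad\Longleftrightarrow\quad Q\in\pi\A .
\end{equation}

Consider an edge labelled \(k\), and choose either side \(I\) of \(k\). Put \(\varepsilon=1\) if the arrows go from \(I\) to \(k\), and \(\varepsilon=-1\) if they go from \(k\) to \(I\). Define a polynomial automorphism \(\sigma\) of \((\CC^2)^4\) by
\begin{equation}\label{eq:sigma}
 v_k\mapsto-v_k,\qquad
 v_i\mapsto v_i+\varepsilon[v_i,v_k]v_k\quad(i\in I),\qquad
 v_j\mapsto v_j\quad(j\notin I,\ j\ne k).
\end{equation}
The vectors indexed by \(I\) undergo the same shear, which preserves their mutual brackets. On the other brackets \(\sigma\) also acts by \eqref{eq:m}, as one sees by expanding. So if \(Q'\) is the transport of \(Q\), then \(\ov Q=\ov{Q'}\circ\sigma\) for either choice of \(I\). This description of mutation by shears is well known from the theory of cluster varieties; see \cite[Sections~2 and~5]{GHK} and \cite{Mandel}.

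\begin{lem}[Degrees at the two ends of an edge]\label{le:deg}
Let \(Q'\) be the transport of \(Q\) along an edge labelled \(k\), and fix integers \(n_j\) for \(j\ne k\). Let \(F\) and \(F'\) be the sums of those terms of \(\ov Q\) and \(\ov{Q'}\) that have degree \(n_j\) in \(v_j\) for all \(j\ne k\). Suppose \(F\ne0\), and let \(I\) be a side of \(k\) with one or two elements. Put
\[
 r=n_i\ \text{ if }I=\{i\},\qquad r=n_j+n_\ell-2t\ \text{ if }I=\{j,\ell\},
\]
where \([j\ell]^t\) is the highest power of \([j\ell]\) dividing \(F\). Then \(F'\ne0\) and
\[
 \deg_kF+\deg_kF'\ge2r .
\]
\end{lem}
\begin{proof}
The substitution \eqref{eq:sigma} preserves the degree in each \(v_j\) with \(j\ne k\). Hence \(F=F'\circ\sigma\), and \(F'\ne0\). If \(I=\{j,\ell\}\), then \(\sigma\) fixes \([j\ell]\), and we cancel \([j\ell]^t\) from both \(F\) and \(F'\). This does not affect \(\deg_k\).

In both cases \(F\) and \(F'\) are now homogeneous of degree \(r\) in the vectors indexed by \(I\), and \(F\) is nonzero at some point where these vectors are multiples \(v_i=\lambda_iu\) of a single vector \(u\). After a small perturbation of \(u\) and \(v_k\) we have \([u,v_k]\ne0\). Rescale \(u\) and the \(\lambda_i\) so that \(\varepsilon[u,v_k]=1\), and put \(y=u+v_k\). Keep the other three vectors fixed and move \(v_k\) along the hyperbola
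\[
 z(s)=sy-s^{-1}u,\qquad z(1)=v_k .
\]
Then \(\varepsilon[u,z(s)]=s\), so the shear sends \(u\) to \(u+sz(s)=s^2y\). Displaying only the arguments indexed by \(I\) and \(k\), we obtain
\[
 F\bigl((\lambda_iu)_{i\in I},\,z(s)\bigr)=s^{2r}F'\bigl((\lambda_iy)_{i\in I},\,-z(s)\bigr).
\]
This Laurent polynomial in \(s\) is nonzero at \(s=1\). The left side shows that its exponents are at most \(\deg_kF\). The right side shows that they are at least \(2r-\deg_kF'\).
\end{proof}

\section{Terms of the largest degree}\label{sec:max}
Throughout this section \(Q\) is bounded at a piece \(S\) of a component \(\mathcal C\), and \(\ov Q\) is not constant.

A \emph{state} is a pair \((T,R)\), where \(R\) is the transport of \(Q\) along some walk from \(S\) to \(T\). Extending the walk by an edge labelled \(k\) gives a \emph{\(k\)-neighbor} of the state. Every piece of \(\mathcal C\) occurs in a state. Since walks can be retraced, any two states are joined by a chain of neighbors.

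Let \(D>0\) be the largest degree of \(\ov R\) over all states. Choose a term of degree \(D\) in one of these polynomials, and let \(n_1,\dots,n_4\) be its degrees in \(v_1,\dots,v_4\). These four numbers are now fixed, and each stays with its vertex when we renumber. Call a state \((T,R)\) \emph{extremal} if the part \(G\) of \(\ov R\) of multidegree \((n_1,\dots,n_4)\) is nonzero. For such a state let \([ij]^{t_{ij}}\) be the highest power of \([ij]\) dividing \(G\). The six brackets are pairwise coprime, so the product of these powers divides \(G\). Comparing degrees in \(v_i\) gives
\begin{equation}\label{eq:count}
 \sum_{j\ne i}t_{ij}\le n_i\qquad(i=1,\dots,4).
\end{equation}

\begin{lem}[Two inequalities at a vertex]\label{le:local}
If the sides of \(k\) in an extremal state are \(\{i\}\) and \(\{j,\ell\}\), then
\begin{equation}\label{eq:local}
 n_i\le n_k,\qquad n_j+n_\ell-2t_{j\ell}\le n_k .
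\end{equation}
If either is an equality, then every \(k\)-neighbor of the state is extremal.
\end{lem}
\begin{proof}
A \(k\)-neighbor exists. Take any one, and form \(F,F'\) for these two states as in Lemma~\ref{le:deg}. By the maximality of \(D\) we have \(\deg_kF=n_k\) and \(\deg_kF'\le n_k\). A power of \([j\ell]\) that divides \(F\) also divides its homogeneous part \(G\), so \(t\le t_{j\ell}\). If \(\rho\) denotes either left side in \eqref{eq:local}, Lemma~\ref{le:deg} therefore gives
\[
 2\rho\le n_k+\deg_kF'\le2n_k .
\]
When \(\rho=n_k\) we get \(\deg_kF'=n_k\), which says that the neighbor is extremal.
\end{proof}

\begin{lem}[Vortices]\label{le:vortex}
The orientation of an extremal state is not a vortex.
\end{lem}
\begin{proof}
Suppose that \(1,2,3\) form a directed triangle and that 4 is a sink or a source. Each vertex \(k\) of the triangle has sides \(\{i\}\) and \(\{j,4\}\), where \(i\) is the predecessor of \(k\) if 4 is a sink, and its successor if 4 is a source. Going around the triangle, the first inequality in \eqref{eq:local} gives \(n_1=n_2=n_3\). The second then reads \(2t_{j4}\ge n_4\) for \(j=1,2,3\). By \eqref{eq:count} we have \(3n_4\le2n_4\), so \(n_4=0\).

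Pass to a \(k\)-neighbor with \(k\) in the triangle. It is extremal because \(n_i=n_k\). The arrow between \(k\) and 4 has been reversed, while the arrow between \(j\) and 4 has not. So both sides of 4 are now nonempty, and one of them is a single vertex. The first inequality in \eqref{eq:local} at vertex 4 gives \(n_1=n_2=n_3\le n_4=0\), contrary to \(D>0\).
\end{proof}

\begin{lem}[Admissible orientations]\label{le:adm}
All neighbors of an extremal state are extremal. In a standard numbering for an extremal state, \(n_1=n_4\le n_2=n_3\) and
\begin{equation}\label{eq:G}
 G=c\,[12]^{t_{12}}[23]^{t_{23}}[34]^{t_{34}}[14]^{t_{14}},\qquad c\in\R\setminus\{0\}.
\end{equation}
If moreover \(n_1=n_2\), the four exponents are equal.
\end{lem}
\begin{proof}
A standard numbering exists by Lemmas~\ref{le:vortex} and~\ref{le:number}. Suppose first that \(4\to1\). Lemma~\ref{le:local} gives the following inequalities.
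\[
\begin{array}{c|c|c|c}
 k&\text{sides of }k&\text{first inequality}&\text{second inequality}\\ \hline
 1&\{4\},\ \{2,3\}&n_4\le n_1&n_2+n_3-2t_{23}\le n_1\\
 2&\{1\},\ \{3,4\}&n_1\le n_2&n_3+n_4-2t_{34}\le n_2\\
 3&\{4\},\ \{1,2\}&n_4\le n_3&n_1+n_2-2t_{12}\le n_3\\
 4&\{1\},\ \{2,3\}&n_1\le n_4&n_2+n_3-2t_{23}\le n_4
\end{array}
\]
In particular \(n_1=n_4\), so the 1-neighbors and 4-neighbors are extremal.

If instead \(1\to4\), rows 2 and 3 are unchanged. Now 1 is a source and 4 is a sink, and \eqref{eq:sigma} with \(I=\varnothing\) shows that these two mutations only negate a vector. So the 1-neighbors and 4-neighbors are again extremal, with the same \(G\) up to sign. Vertex 1 has the tabulated sides in a 4-neighbor, and vertex 4 has them in a 1-neighbor. Thus all the inequalities of the table hold in this case too.

In the last column, add rows 1 and 3, and add rows 2 and 4. The results are
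\[
 n_2\le t_{12}+t_{23},\qquad n_3\le t_{23}+t_{34}.
\]
By \eqref{eq:count} both are equalities. Hence the whole last column consists of equalities, and the 2-neighbors and 3-neighbors are extremal as well.

It also follows that the polynomial \(H=G/([12]^{t_{12}}[23]^{t_{23}}[34]^{t_{34}})\) does not involve \(v_2\) or \(v_3\). Being \(SL_2\)-invariant, it satisfies \(H(v_1,v_4)=H\bigl((1,0),(0,[14])\bigr)\) whenever \([14]\ne0\). Being homogeneous in \(v_4\), it is therefore a constant times a power of \([14]\). This proves \eqref{eq:G}. Now \(n_1=n_4\) gives \(t_{12}=t_{34}\), and so \(n_2=n_3\). If all the \(n_i\) are equal, the last column gives \(t_{12}=t_{23}=t_{34}=n_1/2\), and then \(t_{14}=n_1-t_{12}=n_1/2\).
\end{proof}

\begin{lem}[The leading form]\label{le:lead}
Suppose that \(Q\) is bounded at \(S\in\mathcal C\) and \(\ov Q\) is not constant. Then \(\mathcal C\) contains no vortex. In a standard numbering for \(\Gamma(S)\), the homogeneous part of \(\ov Q\) of highest degree is \(c\,([12][23][34][14])^p\), with \(c\in\R\setminus\{0\}\) and an integer \(p\ge1\).
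\end{lem}
\begin{proof}
One state is extremal, so all states are extremal by Lemma~\ref{le:adm}. By Lemma~\ref{le:vortex} there is no vortex in \(\mathcal C\).

In a standard numbering for the state \((S,Q)\) we have \(n_1=n_4\le n_2=n_3\). By \eqref{eq:m}, a 2-neighbor contains the directed triangle \(1\to3\to2\to1\). This triangle contains the first and last vertices of a standard numbering for the neighbor, and by Lemma~\ref{le:adm} both of them carry the least of the numbers \(n_i\). At least one of them is 2 or 3. Hence all the \(n_i\) equal \(D/4\).

The term of degree \(D\) was chosen arbitrarily, so every term of degree \(D\) in \(\ov Q\) has this same multidegree. Thus \(G\) is the whole highest part of \(\ov Q\), and Lemma~\ref{le:adm} gives its form.
\end{proof}

\section{Subtraction and division by the Pfaffian}\label{sec:finish}
\begin{proof}[Proof of Theorem~\ref{th:main}]
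Fix \(S\in\mathcal C\). Put \(\mathcal B=\R[\pi]\) if \(\mathcal C\) contains a vortex. Otherwise put \(K=K_{\Gamma(S)}\) and \(\mathcal B=\R[\pi,K]\). The polynomials bounded at \(S\) form a ring, which contains \(\mathcal B\) by Lemmas~\ref{le:transport} and~\ref{le:K}. It also contains \(P_S\), whose transports are among the finitely many branches. We prove that every \(Q\) bounded at \(S\) lies in \(\mathcal B\). We use induction on \(\deg Q\) and, for fixed \(\deg Q\), on \(\deg\ov Q\). Constants lie in \(\mathcal B\), so let \(Q\) be nonconstant.

If \(\ov Q\) is a constant \(c\), possibly zero, then \(Q=c+\pi Q_1\) by \eqref{eq:kernel}. Transport changes \(\pi\) only by a sign, so \(Q_1\) is bounded at \(S\). Its degree is smaller than that of \(Q\). Hence \(Q_1\in\mathcal B\), and so \(Q\in\mathcal B\).

If \(\ov Q\) is not constant, Lemma~\ref{le:lead} shows that \(\mathcal B=\R[\pi,K]\) and that the highest part of \(\ov Q\) is \(c\,([12][23][34][14])^p\). By Lemma~\ref{le:K} this is also the highest part of \(c\ov K{}^{\,p}\), and
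\[
 \deg K^p=4p=\tfrac12\deg\ov Q\le\deg Q .
\]
So the bounded polynomial \(Q_1=Q-cK^p\) satisfies \(\deg Q_1\le\deg Q\) and \(\deg\ov{Q_1}<\deg\ov Q\). Again \(Q_1\in\mathcal B\), and so \(Q\in\mathcal B\).

Thus \(P_S\in\mathcal B\), and \(\Phi_S\) is unique by algebraic independence. Transport along an edge \(S\to S'\) takes \(P_S\) to \(P_{S'}\) and \(\pi\) to \(-\pi\). In the second case it also takes \(K_{\Gamma(S)}\) to \(K_{\Gamma(S')}\). Hence \(\Phi_{S'}\) is \(\Phi_S\) with the first argument negated. Applying this rule along walks gives the last sentence of the theorem.
\end{proof}

\begin{cor}[Infinitely many pieces]\label{cor:infinite}
Allow the partition in Definition~\ref{def:mut} to be infinite. Then Theorem~\ref{th:main} holds for every component whose branches have bounded degree.
\end{cor}
\begin{proof}
Finiteness of the partition was used only to show that \(P_S\) is bounded at \(S\).
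\end{proof}

\end{document}
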